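\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\gE}{g_{\mathrm{Eucl}}}
\newcommand{\gH}{g_{\mathrm{Hyp}}}
\newcommand{\tn}[1]{\|#1\|_{\mathrm{tr}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Closed slicing and scalar curvature rigidity of convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the rigidity theorem of Ko and Yao: a compact $4$-manifold with nonnegative scalar curvature, whose boundary satisfies the scaled mean curvature comparison with a strictly convex Euclidean domain, is isometric to that domain up to scale. The proof uses no capillary hypersurfaces and no spinors. A weight on a collar turns the boundary comparison into an interior inequality, which is tested by slicing down to a point with closed hypersurfaces. The argument works in dimensions $3$ to $7$. It also covers weakly convex and hyperbolic domains, and in the hyperbolic case it corrects the statement of the theorem.
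\end{abstract}

\maketitle

\section{Introduction}

A lower bound on the scalar curvature of a compact manifold prevents its boundary from being both large and strongly mean convex. Convex Euclidean domains are the extremal examples, and two methods have been used to prove this.

The first is the Dirac operator. Llarull's theorem on the sphere \cite{Ll} has analogues for manifolds with boundary, due to Gromov \cite{Gr} and Lott \cite{Lo}. In the work of Brendle \cite{Br} and B\"ar--Brendle--Chow--Hanke \cite{BBCH}, the mean curvature is compared with the trace norm of the differential of a map to the sphere. These arguments need a spin structure.

The second is the Schoen--Yau descent by stable hypersurfaces \cite{SY}. In sharp boundary problems the hypersurfaces are made to meet the boundary at a prescribed angle, as in Li's polyhedron comparison theorem \cite{Li}. Following a proposal of Gromov, Wang--Wang--Zhu \cite{WWZ} used such capillary hypersurfaces to prove the rigidity of the ball up to dimension $4$. Ko and Yao treated convex domains in dimension $3$ \cite{KY3} and in dimension $4$ \cite{KY}. Both four-dimensional proofs rest on the boundary regularity theorem of Chodosh--Edelen--Li \cite{CEL}. Wang--Wang--Xie--Zhu \cite{WWXZ} then proved the rigidity of strictly convex Euclidean domains in every dimension, by combining capillary descent with a conformal blow-up of the singular sets. Jiang--Wang \cite{JW} and Lu \cite{Lu} added the Jang equation to treat hyperbolic geodesic balls.

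The purpose of this paper is to show that capillary hypersurfaces can be dispensed with.

\subsection{Main results}
Throughout, $3\le n\le 7$, and $(M^n,g)$ is a smooth compact connected Riemannian manifold with nonempty boundary. It need not be spin or orientable. We write $R$ for its scalar curvature and $H$ for the mean curvature of $\partial M$, so that $H=n-1$ for the unit ball. The trace norm $\tn{\cdot}$ is the sum of the singular values. We begin with the comparison statement.

\begin{thm}\label{thm:comparison}
Let $N:\partial M\to\mathbb S^{n-1}$ be a smooth map of odd degree and let $a\in\R^n$. Then the inequalities
\[
R+n(n-1)|a|^2>0\ \text{ on }M,\qquad H+(n-1)\langle a,N\rangle>\tn{dN}\ \text{ on }\partial M
\]
cannot both hold.
\end{thm}

For $a=0$ this was proved with capillary hypersurfaces in \cite{WWZ} for $n\le4$ and in \cite[Theorem 2.1]{WWXZ} in general.

Now let $\bar M\subset\R^n$ be a compact convex domain with smooth boundary, with Euclidean Gauss map $\bar N$ and Euclidean mean curvature $\bar H$. We call $\bar M$ \emph{strictly convex} if $\partial\bar M$ contains no line segment. This holds in particular if the principal curvatures are positive. Let $F:\partial M\to\partial\bar M$ be a diffeomorphism and put $N=\bar N\circ F$. For $n=4$ the following is the main rigidity theorem of \cite{KY}.

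\begin{thm}\label{thm:main}
Suppose that $R\ge0$, $H\ge0$ and $H^2g\ge F^*(\bar H^2\gE)$ on $T\partial M$. Then $(M,g)$ is isometric to a convex Euclidean domain with Gauss map $N$. If $\bar M$ is strictly convex, then $F$ extends to an isometry $(M,\lambda^2g)\to(\bar M,\gE)$ for some constant $\lambda>0$.
\end{thm}

\begin{rem}
The statement in \cite{KY} mentions neither $\lambda$ nor strict convexity. However, Section 2.1 of that paper assumes strict convexity, and its proof concludes up to rescaling. Both qualifications are necessary. The hypotheses are invariant under scaling of $g$. Moreover, let $\bar M$ be a round solid cylinder with two smooth convex caps, and let $M$ be a longer cylinder with the same caps. A map $F$ that translates the caps and shortens the axis satisfies the hypotheses, although $M$ and $\bar M$ are not similar.
\end{rem}

For the hyperbolic statement, suppose that $\bar M$ lies in the half-space $\{x_n>0\}$, which carries the metric $\gH=x_n^{-2}\gE$. Convexity is still meant in the Euclidean sense. Let $\bar H_{\mathrm{Hyp}}$ be the hyperbolic mean curvature of $\partial\bar M$.

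\begin{thm}\label{thm:hyp}
Let $c>0$ be a constant and put $\hat H=H+(n-1)cN_n$. Suppose that $R\ge-n(n-1)c^2$, $\hat H\ge0$ and
\[
\hat H^2g\ge F^*\big((\bar H_{\mathrm{Hyp}}+(n-1)\bar N_n)^2\gH\big)\quad\text{on }T\partial M.
\]
Then $(M,c^2g)$ is isometric to $(\Omega,\gH)$ for a convex domain $\Omega\subset\{x_n>0\}$ with Euclidean Gauss map $N$. If $\bar M$ is strictly convex, one can take $\Omega=\bar M+be_n$ for some $b\in\R$, with $F(x)=x-be_n$.
\end{thm}

\begin{rem}\label{rem:hyp}
Ko and Yao assume that $F$ extends to a diffeomorphism $M\to\bar M$ with $Rg\ge-n(n-1)F^*\gH$. They set $c=\max\rho$, where $\rho$ is the least singular value of $dF$ with respect to $g$ and $\gH$. This implies $R\ge-n(n-1)\rho^2\ge-n(n-1)c^2$. So Theorem \ref{thm:hyp} applies, and it gives $\rho\equiv c$.

For strictly convex $\bar M$ we then have $F^*\gH=x_n^2(x_n-b)^{-2}c^2g$ on $T\partial M$. Hence $b\ge0$, and $b=0$ if one also assumes $c^2g\ge F^*\gH$ on $T\partial M$. The conclusion stated in \cite{KY} is that $M$ is isometric to $\bar M$ itself. Without an extra assumption this is false, even up to scale: Appendix \ref{app} gives a counterexample.
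\end{rem}

\subsection{Outline of the proof}
Let $S=R-2\Delta f-|\nabla f|^2$ be Perelman's scalar curvature \cite{Pe} for the weight $e^f$. Passing to a stable hypersurface of weighted mean curvature $-h_i$ increases $S$ by at least $h_i^2-2\partial_{\nu_i}h_i$. After $n$ such steps we reach a point, where $S=0$ and where the normals $\nu_i$ form an orthonormal basis. Hence
\begin{equation}\label{eq:idea}
S+|h|^2-2\tn{dh}\le0
\end{equation}
at that point, where $h=(h_1,\dots,h_n)$.

Now let $r$ be the distance to $\partial M$ and let $\phi(r)$ be a large decreasing cutoff function. Choose
\[
h=\phi N,\qquad \nabla f=\phi\nabla r.
\]
The terms $\phi^2$ and $\phi'$ cancel, and the left side of \eqref{eq:idea} is at least
\[
R+2\phi\,(H-\tn{dN}).
\]
Apart from a barrier term that keeps the slices in place, this is the proof of Theorem \ref{thm:comparison} for $a=0$. Every slice is closed. So there are no contact angles, no boundary terms in the second variation, and no need for boundary regularity or a boundary maximum principle.

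For rigidity we vary $g$ and $a$ in Theorem \ref{thm:comparison}. In the Euclidean case this shows that $\Ric=0$, determines the second fundamental form of $\partial M$, and gives $\int_{\partial M}N=0$. The last identity lets us solve $\Delta x=0$, $\partial_\nu x=N$, and Reilly's formula shows that $x$ is the required isometry.

Several ingredients are borrowed. Iterated $\mu$-bubbles are Gromov's method for the cube inequality \cite[Sections 3.8 and 5.4]{Gr}, and the weighted descent formula is standard; see for instance \cite{BZ}. The expression in \eqref{eq:idea} is suggested by the Callias operators of Wang--Xie--Yu \cite{WXY}. Spending the trace norm one direction at a time is the interior analogue of the descent in \cite{WWZ}. Deforming the metric to obtain a Ricci-flat or static equation goes back to Bourguignon, Kazdan--Warner \cite{KW} and Fischer--Marsden \cite{FM}.

The closest precedent for the rigidity step is \cite[Section 2.1]{WWXZ}. There the same deformation of $g$ is followed by the Codazzi equation, and then by Reilly's formula for a Dirichlet problem. Varying $a$ and using Neumann data removes the Codazzi step and allows weakly convex and hyperbolic models. To our knowledge, that modification and the collar construction above are new.

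\subsection{Discussion in higher dimensions}
The bound $n\le7$ is used only for the interior regularity in Lemma \ref{lem:slice}. In these dimensions we need none of the existence and regularity assumptions of the higher-dimensional statements in \cite{KY}. We claim nothing for $n\ge8$, where the strictly convex Euclidean case is \cite[Theorem 1.5]{WWXZ}.

\subsection{Organization}
Section \ref{sec:prelim} recalls weighted $\mu$-bubbles and relates the boundary hypothesis to the trace norm. Section \ref{sec:slicing} constructs the slicing, and Section \ref{sec:collar} proves Theorem \ref{thm:comparison}. Section \ref{sec:rigidity} proves the rigidity theorems. Sections \ref{sec:collarhyp} and \ref{sec:righyp} and the appendix are not needed for Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
The boundary of a domain has outward unit normal $\nu$, second fundamental form $A(X,Y)=\langle\nabla_X\nu,Y\rangle$ and mean curvature $\tr A$. The standard basis of $\R^n$ is $e_1,\dots,e_n$. Degrees are taken modulo $2$.

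For a linear map $T$ between Euclidean spaces, $\|T\|$ is the operator norm. The trace norm satisfies
\begin{equation}\label{eq:tn}
\tn{T}=\max\sum_j\langle T\tau_j,v_j\rangle,
\end{equation}
where the maximum is over orthonormal families $\{\tau_j\}$ and $\{v_j\}$. It is a norm, and a rank one map $\theta\otimes v$ has trace norm $|\theta||v|$.

For a Riemannian manifold $X$ and $f\in C^\infty(X)$, put
\[
S(X,f)=R_X-2\Delta_Xf-|\nabla^Xf|^2 .
\]
This is $0$ when $\dim X=0$.

\subsection{Weighted $\mu$-bubbles and variational formulas}

\begin{lem}\label{lem:slice}
Let $X$ be a closed Riemannian manifold with $1\le\dim X\le7$. Let $f,y\in C^\infty(X)$, and let $\ell>0$ be such that $\pm\ell$ are regular values of $y$. Let $h$ be a smooth function on $\{|y|<\ell\}$ with $h\to\pm\infty$ as $y\to\pm\ell$. Then there are a compact smooth domain $E$ with
\[
\{y\le-\ell\}\subset\operatorname{int}E,\qquad E\subset\{y<\ell\},
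\]
and a smooth function $\hat f$ on $\Sigma=\partial E$, such that $H_\Sigma=-h-\partial_\nu f$ and
\begin{equation}\label{eq:descent}
S(\Sigma,\hat f)\ge S(X,f)+h^2-2\partial_\nu h+|A_\Sigma|^2\quad\text{on }\Sigma.
\end{equation}
\end{lem}

\begin{proof}
Among sets of finite perimeter that agree with $\{y<0\}$ outside a compact subset of $\{|y|<\ell\}$, minimize
\[
\mathcal A(E)=\int_{\partial^*E}e^f+\int_{\{|y|<\ell\}}(1_E-1_{\{y<0\}})\,he^f .
\]
A smooth minimizer exists by \cite[Proposition 2.1]{Zhu} and \cite[Section 3]{CL}. We recall the reason. If $\ell'<\ell$ is close to $\ell$, then $\Div(e^f\nabla y/|\nabla y|)+he^f$ has the sign of $y$ on $\{\ell'\le|y|<\ell\}$. By the divergence theorem, adding $\{y\le-\ell'\}$ to a competitor and deleting $\{y\ge\ell'\}$ from it does not increase $\mathcal A$. Compactness then gives a minimizer. Its boundary is smooth by interior regularity, since $\dim X\le7$.

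The first variation gives $H_\Sigma+\partial_\nu f+h=0$. The second variation says that $-\Delta_\Sigma-\langle\nabla^\Sigma f,\nabla^\Sigma\,\cdot\,\rangle-Q$ is nonnegative on $L^2(\Sigma,e^f)$, where
\[
Q=\Ric_X(\nu,\nu)+|A_\Sigma|^2-\nabla^2f(\nu,\nu)-\partial_\nu h .
\]
Take a first eigenfunction $u>0$ on each component of $\Sigma$, and put $\hat f=f+\log u$. Then
\begin{align*}
S(\Sigma,\hat f)&=S(\Sigma,f)-\frac2u\big(\Delta_\Sigma u+\langle\nabla^\Sigma f,\nabla^\Sigma u\rangle\big)+|\nabla^\Sigma\log u|^2\\
&\ge S(\Sigma,f)+2Q .
\end{align*}
The Gauss equation and the identity $\Delta_Xf=\Delta_\Sigma f+H_\Sigma\partial_\nu f+\nabla^2f(\nu,\nu)$ give
\[
S(\Sigma,f)=S(X,f)-2\Ric_X(\nu,\nu)-|A_\Sigma|^2+2\nabla^2f(\nu,\nu)+(H_\Sigma+\partial_\nu f)^2 .
\]
Together these prove \eqref{eq:descent}. If $\dim X=1$, then $\Sigma$ is finite, the second variation says $Q\le0$, and the computation holds with $u=1$.
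\end{proof}

\subsection{Comparison setup}
The next lemma passes from $F$ to $N=\bar N\circ F$ and back. Its first part also appears in \cite{KY,WWXZ}. Here and below, $\|dF\|$ is computed with $\gE$ on the target.

\begin{lem}\label{lem:gauss}
\begin{enumerate}
\item The map $N$ has odd degree, and $\tn{dN}\le(\bar H\circ F)\|dF\|$.
\item Suppose that $\bar M$ is strictly convex, that $M$ is a convex Euclidean domain with Gauss map $N$, and that equality holds everywhere in \textup{(1)}. Then $F(x)=\lambda x+x_0$ for constants $\lambda>0$ and $x_0\in\R^n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Gauss map of a convex domain has degree one. Let $\bar A=d\bar N$ have eigenvalues $\kappa_j\ge0$ and orthonormal eigenvectors $\bar\tau_j$. Then $dN=\sum_j\kappa_j\langle dF(\cdot),\bar\tau_j\rangle\bar\tau_j$, so
\[
\tn{dN}\le\sum_j\kappa_j|(dF)^*\bar\tau_j|\le(\bar H\circ F)\|dF\| .
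\]

(2) By strict convexity $\bar N$ is a homeomorphism. By Sard's theorem, the points where all $\kappa_j>0$ are therefore dense. At such a point, equality forces $|(dF)^*\bar\tau_j|=\|dF\|=:\lambda$ for every $j$, and hence $dF(dF)^*=\lambda^2I$.

The tangent spaces at $x$ and $F(x)$ are both $N(x)^\perp$. On this space $A=dN=\bar A\,dF$ is symmetric and nonnegative. Thus $A^2=AA^*=\lambda^2\bar A^2$, so $A=\lambda\bar A$ and $dF=\lambda I$. By density, $dF=\lambda\,dx$ on all of $\partial M$, with the smooth function $\lambda=\tr(dF)/(n-1)$. Differentiating gives $d\lambda\wedge dx=0$. Since $\partial M$ is connected and has dimension at least $2$, $\lambda$ is constant.
\end{proof}

\section{Closed slicing}\label{sec:slicing}

We now prove a precise form of \eqref{eq:idea}. As a barrier we use the function
\[
\beta(s)=\frac{s^3}{(1-s^2)^2},\qquad \beta'(s)=\frac{s^2(3+s^2)}{(1-s^2)^3},\qquad |s|<1 .
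\]

\begin{prop}\label{prop:slicing}
Let $f\in C^\infty(M)$ and $y,k\in C^\infty(M;\R^n)$. Suppose that $y(\partial M)$ misses the cube $(-2,2)^n$, and that $y$ has odd degree over this cube. Then there are $\ell_1,\dots,\ell_n\in(1,2)$ and a point $p\in M$ with $|y_i(p)|<\ell_i$ for all $i$, such that the functions $h_i=k_i+\beta(y_i/\ell_i)$ satisfy
\begin{equation}\label{eq:point}
S(M,f)+|h|^2-2\tn{dh}+\Theta\le0\quad\text{at }p,
\end{equation}
where $\Theta=\frac1{n-1}\max\{|h_1|-|\nabla f|,0\}^2\ge0$.
\end{prop}

\begin{proof}
Let $\Sigma_0\supset M$ be the double of $M$. Extend $g,f,y,k$ smoothly to $\Sigma_0$ in any way, and put $f_0=f$. Suppose that the closed manifold $\Sigma_{i-1}$ and the function $f_{i-1}$ have been defined. By Sard's theorem, choose $\ell_i\in(1,2)$ so that $\pm\ell_i$ are regular values of $y_i|_{\Sigma_{i-1}}$. Apply Lemma \ref{lem:slice} to $(\Sigma_{i-1},f_{i-1},y_i,\ell_i,h_i)$. It gives a domain $E_i\subset\Sigma_{i-1}$ and a function $f_i$ on $\Sigma_i=\partial E_i$. In this way we obtain closed manifolds
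\[
\Sigma_n\subset\dots\subset\Sigma_1\subset\Sigma_0,\qquad\dim\Sigma_i=n-i,
\]
with $|y_j|<\ell_j$ on $\Sigma_i$ for $j\le i$.

Put $Y_i=(y_{i+1},\dots,y_n)$. We claim that $Y_i|_{\Sigma_i\cap M}$ has odd degree over $(-2,2)^{n-i}$. This degree is defined because $\Sigma_i\cap M$ is compact and the preimage of the cube in it misses $\partial M$. The case $i=0$ is the hypothesis.

For the inductive step, consider the compact manifold $D=E_i\cap\{y_i\ge-\ell_i\}$. Its boundary is the disjoint union of $\Sigma_i$ and $\Sigma_{i-1}\cap\{y_i=-\ell_i\}$. Let $q\in(-2,2)^{n-i}$ be a regular value of $Y_i$ on both $D$ and $\partial D$. The set $D\cap M\cap Y_i^{-1}(q)$ misses $\partial M$, so it is a compact $1$-manifold. Its endpoints are of two kinds:
\begin{itemize}
\item the preimages of $q$ under $Y_i|_{\Sigma_i\cap M}$;
\item the preimages of the regular value $(-\ell_i,q)$ under $Y_{i-1}|_{\Sigma_{i-1}\cap M}$.
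\end{itemize}
The total number of endpoints is even, so the two counts have the same parity. This proves the claim.

For $i=n$ the claim says that $\Sigma_n\cap M$ has an odd number of points. Let $p$ be one of them, and let $\nu_i$ be the normal of $\Sigma_i$ in $\Sigma_{i-1}$ at $p$. Adding the inequalities \eqref{eq:descent} at $p$ gives
\[
0=S(\Sigma_n,f_n)\ge S(M,f)+|h|^2-2\sum_{i=1}^n\langle dh(\nu_i),e_i\rangle+|A_{\Sigma_1}|^2 .
\]
The $\nu_i$ are orthonormal, so the sum is at most $\tn{dh}$ by \eqref{eq:tn}. Finally, $|A_{\Sigma_1}|^2\ge\frac1{n-1}(h_1+\partial_{\nu_1}f)^2\ge\Theta$.
\end{proof}

\section{Collar estimates}\label{sec:collar}

In this section we prove Theorem \ref{thm:comparison}. Suppose that both inequalities hold, and put $\alpha=(n-1)a$. Let $r$ be the distance to $\partial M$. On a thin collar $\{r\le\delta\}$, extend $N$ to be constant along normal geodesics, and extend $H$ as $-\Delta r$. Fix $\delta$ so small that
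\begin{equation}\label{eq:margin}
H+\langle\alpha,N\rangle-\tn{dN}>0\quad\text{on }\{r\le\delta\}.
\end{equation}

Let $\chi\ge0$ be a smooth nonincreasing function on $[0,\infty)$, supported in $[0,\delta)$, with $\chi(0)=2n$. For a constant $\Lambda>0$ define
\[
y=\chi(r)N,\qquad \phi=\Lambda\chi(r),\qquad k=\alpha+\Lambda y=\alpha+\phi N,
\]
with $y=0$ outside the collar. Then $y(\partial M)$ misses $(-2,2)^n$. If $v$ is a regular value of $N|_{\partial M}$ and $t\in(0,1)$ is a regular value of $\chi$, then $tv$ is a regular value of $y$ with as many preimages as $v$. So $y$ has odd degree over the cube, and Proposition \ref{prop:slicing} applies with any $f$.

We first check that the barrier costs arbitrarily little.

\begin{lem}\label{lem:barrier}
Fix $\chi$ and $\kappa>0$. If $\Lambda$ is large enough, then for all $\ell_1,\dots,\ell_n\in(1,2)$ the functions $h_i=k_i+\beta(y_i/\ell_i)$ satisfy, wherever they are all defined,
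\[
|h|^2-2\tn{dh}\ge|k|^2-2\tn{dk}-\kappa .
\]
\end{lem}

\begin{proof}
Put $s_i=y_i/\ell_i$ and $K=2|\alpha|+2\max_i\sup_M|dy_i|$. The constant $K$ does not depend on $\Lambda$ or on the $\ell_i$. Expand $|h|^2$, and use the triangle inequality and $y_i\beta(s_i)\ge s_i\beta(s_i)$. This gives
\[
|h|^2-2\tn{dh}\ge|k|^2-2\tn{dk}+\sum_iW(s_i),
\]
where $W(s)=\beta^2+2\Lambda s\beta-K(|\beta|+\beta')$. Note that $s\beta\ge0$.

Since $\beta(0)=\beta'(0)=0$, we have $W\ge-\kappa/n$ near $s=0$. Since $\beta^2$ dominates $|\beta|+\beta'$ as $|s|\to1$, we have $W\ge0$ near $s=\pm1$. These neighborhoods can be chosen independently of $\Lambda$. On the remaining compact set $s\beta$ has a positive minimum, so $W\ge0$ there for large $\Lambda$.
\end{proof}

\subsection{Positive scalar curvature}\label{sec:collareucl}

\begin{proof}[Proof of Theorem \ref{thm:comparison} when $R>0$]
Let $f$ be a function of $r$ with $\nabla f=\phi\nabla r$. It is constant outside the collar. Since $\phi'\le0$, on the collar we have
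\begin{align*}
S(M,f)&=R-2\phi'+2\phi H-\phi^2,\\
|k|^2&=|\alpha|^2+2\phi\langle\alpha,N\rangle+\phi^2,\\
\tn{dk}&\le-\phi'+\phi\tn{dN}.
\end{align*}
Therefore, on all of $M$ and for every $\Lambda$,
\begin{equation}\label{eq:collar}
S(M,f)+|k|^2-2\tn{dk}\ge R+|\alpha|^2+2\phi\big(H+\langle\alpha,N\rangle-\tn{dN}\big).
\end{equation}
By \eqref{eq:margin} the right side is at least $R$. Choose $\Lambda$ by Lemma \ref{lem:barrier} with $\kappa<\min R$. Then \eqref{eq:point} fails at every point and for all $\ell_i$, which contradicts Proposition \ref{prop:slicing}.
\end{proof}

\subsection{The general case}\label{sec:collarhyp}
Here we must recover an additional $|\alpha|^2/(n-1)$ in \eqref{eq:collar}. The term $\Theta$ supplies it away from $\partial M$, and a small change of $f$ supplies it near $\partial M$.

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
After rotating $a$ and $N$ together, assume $\alpha=|\alpha|e_1$. Let $\epsilon\in(0,1)$ be smaller than the minimum of the left side of \eqref{eq:margin}. Choose a smooth nonincreasing function $\eta:[0,\infty)\to[0,\epsilon]$, supported in $[0,\delta)$, with $-2\eta'\ge|\alpha|^2$ on some interval $[0,\sigma]$, where $0<\sigma<\delta$. Take $\chi$ supported in $[0,\sigma)$, and now let $\nabla f=(\phi+\eta(r))\nabla r$.

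This adds $-2\eta'+2\eta H-\eta^2-2\eta\phi$ to both sides of \eqref{eq:collar}. The term $-2\eta\phi$ is absorbed by the last term of \eqref{eq:collar}. Hence
\[
S(M,f)+|k|^2-2\tn{dk}\ge R+|\alpha|^2-2\eta'-C\epsilon,
\]
where $C$ denotes constants depending only on $|\alpha|$ and $\max_{r\le\delta}|H|$.

Where $r\le\sigma$ we have $-2\eta'\ge|\alpha|^2/(n-1)$. Where $r>\sigma$ we have $h=\alpha$ and $|\nabla f|\le\epsilon$, so $\Theta\ge|\alpha|^2/(n-1)-C\epsilon$. By Lemma \ref{lem:barrier}, for large $\Lambda$ the left side of \eqref{eq:point} is therefore everywhere at least
\[
R+\tfrac n{n-1}|\alpha|^2-C\epsilon-\kappa=R+n(n-1)|a|^2-C\epsilon-\kappa .
\]
This is positive if $\epsilon$ and $\kappa$ were chosen small, which contradicts Proposition \ref{prop:slicing}.
\end{proof}

\section{Proof of Main Theorem}\label{sec:rigidity}

\subsection{Infinitesimal rigidity}
Fix a smooth map $N:\partial M\to\mathbb S^{n-1}$ of odd degree, and write
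\[
\cR(g,a)=R+n(n-1)|a|^2,\qquad\cH(g,a)=H+(n-1)\langle a,N\rangle-\tn{dN}.
\]
Let $P=((dN)^*dN)^{1/2}$. This is a continuous nonnegative symmetric tensor on $\partial M$, and $\tr P=\tn{dN}$. At each point of $\partial M$ there are orthonormal bases $\{\tau_j\}$ of $T\partial M$ and $\{v_j\}$ of $N^\perp$ with
\begin{equation}\label{eq:svd}
P\tau_j=p_j\tau_j,\qquad dN(\tau_j)=p_jv_j,\qquad p_j\ge0 .
\end{equation}
Since $N$ has odd degree, there is a point at which every $p_j$ is positive.

\begin{prop}\label{prop:inf}
Suppose that $\cR(g,a)\ge0$ and $\cH(g,a)\ge0$. Then both vanish identically. If $a=0$, then
\begin{equation}\label{eq:infE}
\Ric=0,\qquad A=P,\qquad\int_{\partial M}N=0 .
\end{equation}
For general $a$, there is a smooth function $V>0$ with $\Delta V=n|a|^2V$ and $\partial_\nu V=-\langle a,N\rangle V$, such that
\begin{equation}\label{eq:infH}
\begin{gathered}
V\Ric=\nabla^2V-(\Delta V)g,\qquad A=P-\langle a,N\rangle g,\\
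\int_{\partial M}VN=-na\int_MV .
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
Let $\gamma$ be a smooth symmetric $2$-tensor. The standard first variation formulas along $g+t\gamma$ are
\begin{align*}
\dot R&=-\Delta\tr\gamma+\Div\Div\gamma-\langle\Ric,\gamma\rangle,\\
2\dot H&=\partial_\nu\tr\gamma-(\Div\gamma)(\nu)-\Div_{\partial M}\big(\gamma(\nu,\cdot)^\top\big)-\langle A,\gamma\rangle .
\end{align*}
The trace norm is not smooth where $dN$ degenerates, but we need only an upper bound for it. Let $\{\theta_j\}$ be dual to $\{\tau_j\}$. Since $dN=\sum_jp_j\theta_j\otimes v_j$, we have, uniformly on $\partial M$,
\[
\|dN\|_{\mathrm{tr},\,g+t\gamma}\le\sum_jp_j|\theta_j|_{g+t\gamma}=\tr P-\tfrac t2\langle P,\gamma\rangle+O(t^2).
\]

For $\dot a\in\R^n$ and $w\in C^\infty(M)$ put
\begin{align*}
I&=\cR+\dot R+2n(n-1)\langle a,\dot a\rangle, & Lw&=-\Delta w+n|a|^2w,\\
J&=\cH+\dot H+\tfrac12\langle P,\gamma\rangle+(n-1)\langle\dot a,N\rangle, & Bw&=\partial_\nu w+\langle a,N\rangle w .
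\end{align*}
Let $g_t=g+t(\gamma+2wg)$ and $a_t=a+t\dot a$. The formulas above, applied to $\gamma+2wg$, give
\begin{align*}
\cR(g_t,a_t)&=(1-t-2tw)\cR+t\big(I+2(n-1)Lw\big)+O(t^2),\\
\cH(g_t,a_t)&\ge(1-t-tw)\cH+t\big(J+(n-1)Bw\big)+O(t^2).
\end{align*}
By Theorem \ref{thm:comparison} for small $t>0$, no choice of $\gamma,\dot a,w$ satisfies both
\begin{equation}\label{eq:forbidden}
I+2(n-1)Lw>0\ \text{ on }M,\qquad J+(n-1)Bw>0\ \text{ on }\partial M .
\end{equation}
When $a=0$, such a choice would give $R_{g_t}>0$, so Section \ref{sec:collareucl} suffices here.

Next we show that the kernel of the self-adjoint boundary problem $(L,B)$ is spanned by a positive function $V$. For $a=0$ we take $V=1$. In general, minimize
\[
\int_M\big(|\nabla V|^2+n|a|^2V^2\big)+\int_{\partial M}\langle a,N\rangle V^2
\quad\text{subject to}\quad\int_MV^2+\int_{\partial M}V^2=1 .
\]
The minimum $\mu$ is a simple eigenvalue, with a smooth eigenfunction $V>0$ satisfying $LV=\mu V$ and $BV=\mu V$. If $\mu\ne0$, then $\gamma=0$, $\dot a=0$, $w=\mu V$ satisfy \eqref{eq:forbidden}. Hence $\mu=0$.

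We claim that for all $\gamma$ and $\dot a$,
\begin{equation}\label{eq:integral}
\int_MVI+2\int_{\partial M}VJ\le0 .
\end{equation}
Otherwise there are smooth functions $I'<I$ and $J'<J$ for which the corresponding sum of integrals is zero. By the Fredholm alternative we can then solve $2(n-1)Lw=-I'$ and $(n-1)Bw=-J'$. This $w$ satisfies \eqref{eq:forbidden}, a contradiction.

Taking $\gamma=0$ and $\dot a=0$ in \eqref{eq:integral} gives $\cR=0$ and $\cH=0$. The left side of \eqref{eq:integral} is then linear in $(\gamma,\dot a)$, so it vanishes identically. After integration by parts this reads
\begin{multline*}
\int_M\big\langle\nabla^2V-(\Delta V)g-V\Ric,\gamma\big\rangle
+\int_{\partial M}\big\langle(\partial_\nu V)g+V(P-A),\gamma|_{T\partial M}\big\rangle\\
+2(n-1)\Big\langle\dot a,\ na\int_MV+\int_{\partial M}VN\Big\rangle=0 .
\end{multline*}
Since $\gamma$ and $\dot a$ are arbitrary, \eqref{eq:infH} follows. For $a=0$ and $V=1$ it becomes \eqref{eq:infE}.
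\end{proof}

\subsection{Global rigidity: Euclidean case}\label{sec:rigeucl}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The boundary hypothesis says that $H\ge(\bar H\circ F)\|dF\|$. By Lemma \ref{lem:gauss}(1), Proposition \ref{prop:inf} applies with $a=0$. Thus \eqref{eq:infE} holds, and equality holds in Lemma \ref{lem:gauss}(1).

Since $\int_{\partial M}N=0$, there is a smooth map $x:M\to\R^n$ with
\[
\Delta x=0,\qquad\partial_\nu x=N .
\]
For a harmonic function $u$ on a Ricci-flat manifold, Reilly's formula \cite{Re} states that
\[
\int_M|\nabla^2u|^2=\int_{\partial M}\Big(2\langle\nabla^\top u,\nabla^\top\partial_\nu u\rangle-A(\nabla^\top u,\nabla^\top u)-H(\partial_\nu u)^2\Big),
\]
where $\nabla^\top$ is the gradient on $\partial M$. Sum this over the components of $x$, and use \eqref{eq:svd}, $A=P$ and $H=\sum_jp_j$. The result is
\[
\int_M|\nabla^2x|^2=-\int_{\partial M}\sum_jp_j\,|dx(\tau_j)-v_j|^2 .
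\]
Both integrands are continuous and nonnegative, so both vanish. In particular $dx$ is parallel. At a point where all $p_j>0$, it sends the orthonormal basis $\{\tau_j,\nu\}$ to the orthonormal basis $\{v_j,N\}$. Hence $x^*\gE=g$ on all of $M$.

Since $A=P\ge0$, every point of $M$ has a neighborhood that $x$ maps isometrically onto a convex set. So $x$ sends every shortest path in $M$ to a straight segment of the same length. It follows that $x$ is an isometry onto a convex domain, whose Gauss map is $\partial_\nu x=N$.

If $\bar M$ is strictly convex, Lemma \ref{lem:gauss}(2) gives $F=\lambda x+x_0$ on $\partial M$. The same formula on $M$ defines the required isometry.
\end{proof}

\subsection{Global rigidity: Hyperbolic case}\label{sec:righyp}
We repeat the argument with the weight $V$. The integral identity below is a case of the generalized Reilly formula of Li and Xia \cite{LX}, and we include its derivation.

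\begin{proof}[Proof of Theorem \ref{thm:hyp}]
After replacing $g$ by $c^2g$, we may assume $c=1$. Since $\bar H_{\mathrm{Hyp}}+(n-1)\bar N_n=x_n\bar H$ on $\partial\bar M$, the boundary hypothesis says that $\hat H\ge(\bar H\circ F)\|dF\|$. So Proposition \ref{prop:inf} applies with $a=e_n$, and equality holds in Lemma \ref{lem:gauss}(1).

Define $x:M\to\R^n$ as follows. Put $x_n=1/V$, which satisfies
\[
\Div(V^2\nabla x_i)=-n\delta_{in}V,\qquad V\partial_\nu x_i=N_i
\]
for $i=n$. For $i<n$ let $x_i$ solve the same problem, which is possible because $\int_{\partial M}VN_i=0$. Set
\[
T_i=\nabla^2(Vx_i)-x_i\nabla^2V=V\nabla^2x_i+dV\otimes dx_i+dx_i\otimes dV ,
\]
so that $\tr T_i=-n\delta_{in}$. The identity $\Div(\nabla^2u-(\Delta u)g)=\Ric(\nabla u)$ and \eqref{eq:infH} give
\[
\Div\big(T_i-(\tr T_i)g\big)=\big(V\Ric-\nabla^2V+(\Delta V)g\big)(\nabla x_i)=0 .
\]

Write $\xi_i=V\nabla^\top x_i$. From $A=P-N_ng$ and $\partial_\nu V=-N_nV$ we find, for $Y$ tangent to $\partial M$,
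\[
T_i(Y,\nu)=dN_i(Y)-P(Y,\xi_i),\qquad\tr_{\partial M}T_i=V^{-1}\Div_{\partial M}(V\xi_i)+HN_i .
\]
The symmetric part of $\nabla(V^2dx_i)$ is $VT_i$. Apply the divergence theorem to the vector field $(T_i-(\tr T_i)g)(V^2\nabla x_i)$, and then integrate by parts on $\partial M$:
\begin{align*}
\int_MV\big(|T_i|^2-(\tr T_i)^2\big)&=\int_{\partial M}V\big(T_i(\xi_i,\nu)-N_i\tr_{\partial M}T_i\big)\\
&=\int_{\partial M}V\big(2\,dN_i(\xi_i)-P(\xi_i,\xi_i)-HN_i^2\big).
\end{align*}
Sum over $i$, and use $H=\tr P-(n-1)N_n$ and $\int_{\partial M}VN_n=-n\int_MV$. The term $-n(n-1)\int_MV$ appears on both sides, and what remains is
\[
\int_MV\sum_i|T_i+\delta_{in}g|^2=-\int_{\partial M}V\sum_jp_j\,|V\,dx(\tau_j)-v_j|^2 .
\]
Hence $T_i=-\delta_{in}g$, and the forms $\omega_i=V\,dx_i$ are orthonormal at a point where all $p_j>0$.

Since $dV=-V\omega_n$, the equation for $T_i$ says that $\nabla_X\omega_i=\omega_i(X)\omega_n-\delta_{in}X^\flat$. So the functions $U_{ij}=\langle\omega_i,\omega_j\rangle-\delta_{ij}$ satisfy the linear system
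\[
dU_{ij}=U_{jn}\omega_i+U_{in}\omega_j .
\]
They vanish at one point, hence everywhere. Thus $g=\sum_i\omega_i^2=x^*\gH$.

In the flat metric $x^*\gE=V^{-2}g$, the boundary has second fundamental form $V^{-1}(A+N_ng)=V^{-1}P\ge0$. As in Section \ref{sec:rigeucl}, $x$ is therefore a diffeomorphism onto a convex domain. Its Euclidean Gauss map is $V\partial_\nu x=N$.

Equality in Lemma \ref{lem:gauss}(1) is unaffected by a conformal change of $g$. So if $\bar M$ is strictly convex, Lemma \ref{lem:gauss}(2) gives $F=\lambda x+x_0$. Dilations and horizontal translations are isometries of $\gH$. After composing $x$ with them, we have $F=x-be_n$ and $x(M)=\bar M+be_n$.
\end{proof}

\appendix
\section{The vertical translation cannot be removed}\label{app}

This appendix justifies the last sentence of Remark \ref{rem:hyp}. It is not used in the proofs above.

\begin{prop}
There are a strictly convex domain $\bar M\subset\{x_4>0\}\subset\R^4$, a Euclidean homothetic copy $M\subsetneq\bar M$, and a diffeomorphism $G:\bar M\to M$ with the following properties: $G$ equals the homothety on $\partial\bar M$, and the operator norm of $dG$ with respect to $\gH$ is identically $1$.
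\end{prop}

Given this, take $g=\gH$ on $M$ and $F=G^{-1}$. Then $\rho\equiv c=1$ and $Rg\ge-12F^*\gH$. The boundary comparison holds with equality, because the tensor $\bar H^2\gE$ is invariant under homotheties. So all the hypotheses of \cite{KY} hold. But $M$ and $\bar M$ have the same curvature and different volumes, so they are not isometric, even up to scale.

\begin{proof}
On $\R^4=\mathbb C^2$ consider $g_\epsilon=(1+\epsilon x_4)^{-2}\gE$ for small $\epsilon\ge0$. For $\epsilon>0$, the metric $\epsilon^2g_\epsilon$ is $\gH$ in translated coordinates, so it suffices to work with $g_\epsilon$. In geodesic polar coordinates about $0$ we have $g_\epsilon=dr^2+s(r)^2g_{\mathbb S^3}$, where $s(r)=\epsilon^{-1}\sinh(\epsilon r)$. These objects depend smoothly on $\epsilon$, including at $\epsilon=0$.

We first construct a radial map whose differential has norm $1$. Let $\psi(r)=r$ for $r\le1$ and $\psi(r)=r-e^{-1/(r-1)}$ for $r>1$. Then $0<\psi'\le1$. Put $m=s(\psi)/s(r)\le1$, and define $\vartheta(r)$ by
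\[
s(\psi)\,\vartheta'=\sqrt{(1-\psi'^2)(1-m^2)},\qquad\vartheta(2)=0 .
\]
The square root vanishes for $r\le1$. For $r>1$ it is $(r-1)^{-1}e^{-1/(r-1)}$ times a function that is smooth and positive up to $r=1$. So $\vartheta$ is smooth. The map
\[
G_\epsilon(r,\theta)=\big(\psi(r),e^{i\vartheta(r)}\theta\big)
\]
is a smooth embedding. In orthonormal frames for $g_\epsilon$, its differential is the direct sum of $\left(\begin{smallmatrix}\psi'&0\\ s(\psi)\vartheta'&m\end{smallmatrix}\right)$ and $mI_2$. Its singular values are therefore $1,m,m,m\psi'$, and the largest is simple for $r>1$.

Let $\lambda=\psi(2)/2<1$. On the sphere $\{|x|=2\}$ we have $G_0(x)=\lambda x$. So near this sphere $G_0(x)=\lambda x+(|x|-2)Y(x)$, with $Y$ smooth. At a point of the sphere, let $v$ be a unit vector with $|dG_0v|=1$. Then
\begin{equation}\label{eq:nonchar}
\frac d{dt}\Big|_{t=0}\big\|dG_0+t\,d|x|\otimes Y\big\|=\langle dG_0v-\lambda v,dG_0v\rangle\ge1-\lambda>0 .
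\end{equation}
The left side stays positive on a thin shell $\{2-\delta\le|x|\le2+\delta\}$.

Let $\zeta$ be a cutoff function that equals $1$ near the inner sphere of this shell and $0$ for $|x|\ge2-\delta/2$. On the shell we look for
\[
G=G_0+\zeta\,(G_\epsilon-G_0)+uY\qquad\text{with}\qquad\|dG\|_{g_\epsilon}=1 .
\]
This is a first order equation for the scalar function $u$. It is smooth for small $(\epsilon,u,du)$, and for $\epsilon=0$ it is solved by $u=0$. By \eqref{eq:nonchar} and the implicit function theorem, it can be solved for the radial derivative of $u$. Prescribe $u=0$ on the inner sphere. For small $\epsilon$, the method of characteristics gives a smooth solution on the whole shell, which tends to $0$ smoothly as $\epsilon\to0$.

By uniqueness, $u=0$ near the inner sphere, so $G$ extends smoothly inward by $G_\epsilon$. For small $\epsilon>0$ the extended map is $C^1$-close to $G_0$ on $\{|x|\le2+\delta\}$, and is therefore an embedding. Where $\zeta=0$ we have $G=\lambda x+(|x|-2+u)Y$. Hence $G(x)=\lambda x$ on the hypersurface $\{|x|+u=2\}$. This hypersurface is $C^2$-close to a round sphere, so it bounds a strictly convex domain $\bar M$ containing $0$ in its interior. The map $G$ sends $\bar M$ diffeomorphically onto $M=\lambda\bar M\subsetneq\bar M$.
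\end{proof}

\end{document}
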